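\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\langle\omega\rangle}
\newcommand{\fm}{f_{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The prime orbit theorem for expanding semiflows]
{A short proof of Tsujii's prime orbit theorem\\ for expanding semiflows}
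\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsujii proved an asymptotic formula, with an explicit error exponent, for the
number of prime periodic orbits of a generic suspension semiflow over an
angle-multiplying map. We give a short proof, based on a mean value inequality
for exponential sums, a telescoping series and a moment computation. The proof
also improves the error term. In terms of the topological entropy $h$ and the
maximal Lyapunov exponent $\chi_{\max}$, it replaces the exponent
\[
\Bigl(1-\frac{1}{4\lceil\chi_{\max}/h\rceil}\Bigr)h+\eps
\qquad\text{by}\qquad
\Bigl(1-\frac{1}{2\lceil\chi_{\max}/h\rceil+2}\Bigr)h+\eps .
\]
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi(T)$ count the prime periodic orbits of period at most $T$ of a weakly
mixing hyperbolic flow with topological entropy $h$. Parry and Pollicott
\cite{PP83} showed that
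\[
\pi(T)\sim\int_1^T\frac{e^{ht}}{t}\,dt\qquad(T\to\infty).
\]
Using the estimates of Dolgopyat \cite{Do}, Pollicott and Sharp \cite{PS}
obtained an exponentially small relative error for geodesic flows on negatively
curved surfaces; see \cite{GLP} for higher dimensions. These arguments say
little about the size of the exponent. In constant curvature, by contrast,
Huber's theorem gives finitely many secondary terms and an error $O(e^{3hT/4})$
(see \cite{Bu}).

Tsujii \cite{Ts} established a formula of Huber's type for generic suspension
semiflows over the map $x\mapsto\ell x$ of the circle. His proof, the only one
we know of, has three parts. He constructs an anisotropic space of Besov type on
the two-dimensional phase space. He splits a lift of the transfer operator into
a triangular part and a part controlled by trace norms. Finally he proves a
generic transversality property, which holds away from periodic points and up to
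exceptional branches; the exceptions must be followed along backward orbits in
the spectral estimate. We replace these parts as follows.

\begin{enumerate}
\item After a Laplace transform in time, we work on the Sobolev space
$W^{1,2p}$ of an interval. Contraction at high frequency then follows from a
mean value inequality for exponential sums.
\item We reach the periodic orbits through a telescoping series. Only operators
of finite rank need a trace. This step also gives the better exponent.
\item We perturb the derivative of the roof function by non-negative bumps of
width about $\ell^{-\sqrt n}$, where $n$ is the number of iterates. The
contributions of one bump cannot cancel, and very few backward orbits stay in a
prescribed small set of bumps. This gives transversality at all points and for
all branches, so that no exceptional sets occur.
\end{enumerate}

Several ingredients come from earlier work. The use of $L^{2p}$ norms together
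with sums of $p$ slopes is the central idea of \cite{Ts}, and we keep it. Random
perturbations, high moments and a finite grid are used to prove transversality
in \cite{Ts08,Ts,NTW}. Sorting a moment by the depth at which branches separate
is familiar from random fractals, for instance from \cite{Fa}. Norms depending
on the frequency are due to Dolgopyat \cite{Do}, and the passage from the flow
to twisted operators goes back to Pollicott \cite{Po}. The two inequalities in
Subsection~\ref{ss:Lp} use standard devices of the large sieve \cite{Ga,Mo}. The
telescoping series is a form of Ruelle's lemma \cite{Ru,PS,Wr}, and the final
contour integration is classical (compare \cite{PS}).

\section{The main results}

\subsection{Definitions}

Fix an integer $\ell\ge2$, and let $\tau(x)=\ell x$ on $S^1=\R/\Z$. Let $f$
belong to the set $C^\infty_+(S^1)$ of positive smooth functions, and put
$\fm=\min f$ and $f^{(n)}=\sum_{i=0}^{n-1}f\circ\tau^i$. The suspension semiflow
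$T_f^t$ on
\[
X_f=\{(x,y)\in S^1\times\R\mid 0\le y<f(x)\}
\]
moves points upwards at unit speed and makes them jump from $(x,f(x))$ to
$(\tau(x),0)$. It preserves Lebesgue measure. If the orbit of $z$ makes $n(z,t)$
jumps up to time $t$, the Jacobian of $T^t_f$ at $z$ is $\ell^{n(z,t)}$. We
denote the topological entropy by $h=h(f)$ and set
\[
\chi_{\max}=\chi_{\max}(f)=\lim_{t\to\infty}\frac1t\max_{z\in X_f}\log\ell^{n(z,t)},
\qquad \alpha=\frac{\chi_{\max}}{h}.
\]
For an integer $p\ge1$, Tsujii's exponent is
\begin{equation}\label{eq:rho}
\rho_p=\rho_p(f)=\frac{p-1+\max\{p,\alpha\}}{2p}\,h .
\end{equation}

\subsection{Spectral properties of transfer operators}

The secondary terms in the formula for $\pi(T)$ come from eigenvalues of the
operators
\[
\cL^t\varphi(z)=\sum_{T^t_f(w)=z}\varphi(w).
\]
Let $C^\infty(X_f)$ consist of the functions that are smooth up to the boundary
of $X_f$ and satisfy
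\begin{equation}\label{eq:match}
\partial_y^j\varphi(x,0)=\sum_{\tau(x')=x}\partial_y^j\varphi(x',f(x'))
\qquad(j\ge0).
\end{equation}
These conditions say that all the functions $\cL^t\varphi$ are smooth, so this
is the same space as in \cite{Ts}.

\begin{thm}\label{th:spec}
Let $p\ge1$ be an integer and let $\eps>0$. There is an open dense set
$\cU_p(\eps)\subset C^\infty_+(S^1)$ with the following property. For each
$f\in\cU_p(\eps)$ there is a Banach space
$C^\infty(X_f)\subset\cB\subset L^2(X_f)$ on which every $\cL^t$, $t>0$, is
bounded and has essential spectral radius less than $e^{(\rho_p+\eps)t}$. The
eigenvalues of modulus at least $e^{(\rho_p+\eps)t}$, repeated according to
multiplicity, are $e^{\mu_1t},\dots,e^{\mu_kt}$, with numbers $\mu_i$
independent of $t$.
\end{thm}

\begin{rem}
This is the counterpart of \cite[Theorem 2.1]{Ts}. Our space $\cB$ is built from
an asymptotic expansion of $\cL^t\varphi$. It differs from Tsujii's space
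$\cB^{r,p}(X_f)$, about which we make no claim. The choice of space does not
affect the next theorem: the exponents in it are the poles of the dynamical zeta
function, with their multiplicities (Proposition~\ref{pr:eta}).
\end{rem}

\subsection{Asymptotics of the number of periodic orbits}

From now on $\pi(T)$ refers to the semiflow $T^t_f$. The first assertion below
is the main theorem of \cite{Ts}, and the second is the improvement.

\begin{thm}\label{th:count}
For $f\in\cU_p(\eps)$, the formula
\begin{equation}\label{eq:count}
\pi(T)=\int_1^T\frac{e^{ht}}{t}\,dt
+\sum_{i:\ \theta+\eps<\Re\mu_i<h}\ \int_1^T\frac{e^{\mu_it}}{t}\,dt
+O\bigl(e^{(\theta+\eps)T}\bigr)
\end{equation}
holds with $\theta=\bar\rho_p:=(\rho_p+h)/2$. If $\rho_p<h$, that is, if
$\alpha<p+1$, it also holds with
\[
\theta=\rho_p^*:=\frac{2p+1}{3p+2-\max\{p,\alpha\}}\,h\in[\rho_p,\bar\rho_p].
\]
\end{thm}

For $p=\lceil\alpha\rceil$ we have $\bar\rho_p=(1-\frac1{4p})h$ and
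$\rho_p^*=(1-\frac1{2p+2})h$, as in the abstract.

In Section~\ref{sec:generic} we define $\cU_p(\eps)$ and deduce its density from
two statements, Theorems~\ref{th:mult} and~\ref{th:contr}. The latter is proved
in Section~\ref{sec:W}. Sections~\ref{sec:spec} and~\ref{sec:count} contain the
proofs of Theorems~\ref{th:spec} and~\ref{th:count}. Theorem~\ref{th:mult} is
proved in Section~\ref{sec:mult}, which depends only on
Section~\ref{sec:generic}.

\section{The generic condition}\label{sec:generic}

We fix $p$. Both theorems become stronger as $\eps$ decreases, so we assume
$\eps\le1$. Put
\[
q=2p,\qquad \rho=\rho_p,\qquad \beta=\max\{h,\chi_{\max}/p\},\qquad
\bar\chi=\frac{\log\ell}{\fm},\qquad \Lambda=\bar\chi+1 .
\]
The quantities $h$ and $\chi_{\max}$ are non-increasing in $f$ and homogeneous
of degree $-1$. They are therefore continuous in the uniform norm, and at most
$\bar\chi$. By \eqref{eq:rho},
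\begin{equation}\label{eq:beta}
q\rho=p\beta+(p-1)h\qquad\text{and}\qquad h/2\le\rho\le\bar\chi .
\end{equation}
In this section and the next, $C$ denotes constants depending only on $\ell$,
$p$ and upper bounds for $\|f\|_{C^2}$ and $1/\fm$.

\subsection{Inverse branches}

Let $\cA_n$ be the set of maps $a(x)=(x+j)/\ell^n$, $0\le j<\ell^n$, from
$[0,1]$ to itself. We call them \emph{branches} of length $n$. Composition is a
bijection $\cA_{n-i}\times\cA_i\to\cA_n$, and we write $[a]_i\in\cA_i$ for the
right-hand factor of $a$. Set
\[
f_a=f^{(n)}\circ a,\qquad F_a=\max_{[0,1]}f_a,\qquad m_a=e^{-\beta F_a}.
\]
For $n\ge1$, let $x_a$ be the fixed point of $a$. We have
\begin{equation}\label{eq:slope}
f_{a\circ b}=f_b+f_a\circ b,\qquad
f_a'(x)=\sum_{i=1}^n\ell^{-i}f'\bigl([a]_i(x)\bigr).
\end{equation}
In particular $|f_a'|$, $|f_a''|$ and $F_a-f_a$ are bounded by $C$, while
$f_a\ge n\fm$.

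\subsection{Twisted transfer operators}

We always write $s=\sigma+i\omega$ and $\om=\max\{1,|\omega|\}$. Let $W$ be the
Sobolev space $W^{1,q}[0,1]$, with the equivalent norms
\[
\|u\|_\omega=\|u\|_{L^q}+\om^{-1}\|u'\|_{L^q}.
\]
The same symbols denote the corresponding operator norms. With $e_a=e^{-sf_a}$,
define
\[
L_su=\sum_{a\in\cA_1}e_a\cdot(u\circ a),\qquad\text{so that}\qquad
L_s^nu=\sum_{a\in\cA_n}e_a\cdot(u\circ a).
\]
The pressure of $-hf$ is zero. Hence the Ruelle--Perron--Frobenius theorem
\cite[Chapters 2 and 6]{PP90}, carried to $[0,1]$ by the $\ell$-adic coding,
gives a positive Lipschitz function $u_0$ and a probability measure $\nu$ of
full support such that
\begin{equation}\label{eq:RPF}
L_hu_0=u_0,\qquad \nu(L_hu)=\nu(u),\qquad L_h^nu\to\nu(u)u_0\ \text{ uniformly}
\end{equation}
for all continuous $u$.

\begin{lem}\label{lm:weights}
For $0\le d\le n$ and $b\in\cA_d$,
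\[
\sum_{a\in\cA_n}e^{-hF_a}\le1\qquad\text{and}\qquad
\sum_{a\in\cA_n:\ [a]_d=b}m_a\le C\ell^{-d/p}.
\]
\end{lem}

\begin{proof}
The first sum is at most $\nu(L_h^n1)=1$. Since $F_{c\circ b}\ge F_c+F_b-C$ and
$\beta\ge h$, the second is therefore at most $Cm_b$. If $d\ge1$, the periodic
orbit of $(x_b,0)$ closes after $d$ jumps, at time $f_b(x_b)\le F_b$. Hence
$d\log\ell\le\chi_{\max}F_b\le p\beta F_b$, that is, $m_b\le\ell^{-d/p}$. For
$d=0$ we have $m_b=1$.
\end{proof}

\subsection{Transversality}

For $\ba=(a_1,\dots,a_p)\in\cA_n^p$, put $m_\ba=\prod_jm_{a_j}$ and
$S_\ba(x)=\sum_jf'_{a_j}(x)$. We measure the concentration of these sums of
slopes by
\begin{equation}\label{eq:Delta}
\Delta_n(f)=\ell^n\max_{x\in[0,1],\ \xi\in\R}\quad
\sum_{\ba\in\cA_n^p:\ |S_\ba(x)-\xi|\le\ell^{-n}}m_\ba .
\end{equation}
For fixed $n$, this is upper semicontinuous in $f$. Indeed, the finitely many
weights are continuous in $f$, the condition in the sum is closed in
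$(f,x,\xi)$, and only a bounded range of $\xi$ matters.

\begin{thm}\label{th:mult}
Every $f\in C^\infty_+(S^1)$ is the limit in $C^\infty_+(S^1)$ of a sequence
$g_n$ with $\Delta_n(g_n)\le e^{o(n)}$.
\end{thm}

\begin{thm}\label{th:contr}
If $n\ge1$, $\rho\le\sigma\le\Lambda$ and $|\omega|\ge\ell^{2n}$, then
\[
\|L_s^n\|_\omega\le C\bigl(1+\Delta_n(f)\bigr)^{1/q}e^{-(\sigma-\rho)n\fm}.
\]
\end{thm}

\begin{defn}\label{df:U}
Let $\cU_p(\eps)$ be the interior of the set of $f\in C^\infty_+(S^1)$ for which
there exists $n\ge1$ such that
\[
\|L_s^n\|_\omega\le\tfrac12\qquad\text{whenever }\
\rho+\eps/2\le\sigma\le\Lambda\ \text{ and }\ |\omega|\ge\ell^{2n}.
\]
\end{defn}

This open set is dense. Given $f$, take $g_n$ from Theorem~\ref{th:mult}, and
take a constant $C$ that works in Theorem~\ref{th:contr} on a neighborhood of
$f$. For large $n$, the inequality
\[
C(1+\Delta_n(g))^{1/q}e^{-\eps ng_{\min}/2}<\tfrac12
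\]
holds at $g=g_n$. By semicontinuity it holds for all $g$ near $g_n$. Thus
$g_n\in\cU_p(\eps)$.

\section{The Banach space $W$}\label{sec:W}

\subsection{Basic estimates}

For an interval $J\subset[0,1]$ and $x\in J$,
\begin{equation}\label{eq:sob}
|u(x)|\le\frac1{|J|}\int_J\bigl(|u|+|J|\,|u'|\bigr).
\end{equation}
With $|J|=1/\om$, H\"older's inequality gives
$\sup|u|\le\om^{1/q}\|u\|_\omega$. It also gives
$|u(x)-u(y)|\le\om^{1/q}(\om|x-y|)^{1-1/q}\|u\|_\omega$. Together these imply
\begin{equation}\label{eq:holder}
|u(x)-u(y)|\le2\om^{r+1/q}|x-y|^r\|u\|_\omega\qquad(0\le r\le1/2).
\end{equation}

A change of variables shows that
\begin{equation}\label{eq:cov}
\ell^{-n}\sum_{a\in\cA_n}\|v\circ a\|_{L^q}^q=\|v\|_{L^q}^q .
\end{equation}
Let $\sigma\ge0$. By differentiation, and by \eqref{eq:cov} with Jensen's
inequality,
\begin{gather}
(L_s^nu)'=-s\sum_{a\in\cA_n}f_a'\,e_a\cdot(u\circ a)+\ell^{-n}L_s^n(u'),
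\label{eq:der}\\
\|\ell^{-n}L_s^nv\|_{L^q}\le e^{-\sigma n\fm}\|v\|_{L^q}.\label{eq:crude}
\end{gather}
Consequently
\begin{equation}\label{eq:apriori}
\|L_s^n\|_\omega\le C(1+\sigma)\,\ell^ne^{-\sigma n\fm},
\end{equation}
and $G(s):=(1-L_s)^{-1}=\sum_{n\ge0}L_s^n$ exists for $\sigma>\bar\chi$.

\begin{lem}\label{lm:fred}
Let $K_{n,s}u=\sum_{a\in\cA_n}u(x_a)e_a$. For $\sigma>0$,
\[
\|L_s^n-K_{n,s}\|_0\le C(1+|s|)e^{-\sigma n\fm}.
\]
The family $G(s)$ extends meromorphically to $\sigma>0$, and the coefficients of
its principal parts have finite rank.
\end{lem}

\begin{proof}
We have $(L_s^n-K_{n,s})u=\sum_ae_a\cdot(u\circ a-u(x_a))$, with derivative
\[
-s\sum_af_a'\,e_a\cdot(u\circ a-u(x_a))+\ell^{-n}L_s^n(u').
\]
The intervals $a([0,1])$ do not overlap, so
$\sum_a|u\circ a-u(x_a)|\le\|u'\|_{L^1}$. With \eqref{eq:crude}, this gives the
bound. Thus $1-L_s^n$ is Fredholm for large $n$, and so is its commuting factor
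$1-L_s$. The second claim now follows from the analytic Fredholm theorem
\cite[Appendix C]{DZ}: a holomorphic family of Fredholm operators on a connected
open set, invertible at one point, has a meromorphic inverse with principal
parts of finite rank.
\end{proof}

\subsection{An $L^{2p}$ estimate using transversality}\label{ss:Lp}

We prove Theorem~\ref{th:contr}. Divide $[0,1]$ into intervals of equal length
$\lambda$, where $\ell^n\le\lambda|\omega|\le2\ell^n$. Let $J$ be one of them,
choose $x_J\in J$, and abbreviate $S_a=f_a'(x_J)$, $S_\ba=S_\ba(x_J)$ and
$\Delta=\Delta_n(f)$. Sums over $a$ run through $\cA_n$.

\begin{lem}\label{lm:mean}
For complex numbers $c_a$ and functions $v_a\in W^{1,q}(J)$,
\begin{align}
\frac1\lambda\int_J\Bigl|\sum_ac_ae^{-i\omega S_ax}\Bigr|^qdx
&\le C\ell^{-n}\Delta\sum_ae^{q\rho F_a}|c_a|^q,\label{eq:mean1}\\
\int_J\Bigl|\sum_av_a(x)e^{-i\omega S_ax}\Bigr|^qdx
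&\le C\ell^{-n}\Delta\sum_ae^{q\rho F_a}\int_J\bigl(|v_a|+\lambda|v_a'|\bigr)^q.
\label{eq:mean2}
\end{align}
\end{lem}

\begin{proof}
The function $\Xi(x)=8x^{-2}\sin^2(x/2)$ is non-negative, integrable and at
least $1$ on $[-1,1]$. Its Fourier transform vanishes outside $[-1,1]$. Put
$c_\ba=\prod_jc_{a_j}$. Since $\lambda|\omega|\ge\ell^n$, the left side of
\eqref{eq:mean1} is at most
\[
\frac1\lambda\int_\R\Xi\Bigl(\frac{x-x_J}\lambda\Bigr)
\Bigl|\sum_\ba c_\ba e^{-i\omega S_\ba x}\Bigr|^2dx
\le C\sum_{|S_\ba-S_\bb|\le\ell^{-n}}|c_\ba||c_\bb| .
\]
We have $2|c_\ba||c_\bb|\le|c_\ba|^2m_\bb/m_\ba+|c_\bb|^2m_\ba/m_\bb$. By
\eqref{eq:Delta}, the last sum is therefore at most $\ell^{-n}\Delta$ times
\[
\sum_\ba\frac{|c_\ba|^2}{m_\ba}=\Bigl(\sum_ae^{\beta F_a}|c_a|^2\Bigr)^p
\le\Bigl(\sum_ae^{-hF_a}\Bigr)^{p-1}\sum_ae^{(p\beta+(p-1)h)F_a}|c_a|^{q},
\]
where we used H\"older's inequality. Now \eqref{eq:mean1} follows from
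Lemma~\ref{lm:weights} and \eqref{eq:beta}.

Next let $\Phi(x,y)=\sum_av_a(y)e^{-i\omega S_ax}$. Applying \eqref{eq:sob} in
the variable $y$, and then Jensen's inequality, we get
\[
|\Phi(x,x)|^q\le\frac C\lambda\int_J
\bigl(|\Phi(x,y)|^q+|\lambda\,\partial_y\Phi(x,y)|^q\bigr)\,dy\qquad(x\in J).
\]
Integrate over $x\in J$ and apply \eqref{eq:mean1} for each fixed $y$. This
gives \eqref{eq:mean2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:contr}]
Let $u\in W$, and let either $w_a=1$ for all $a$ or $w_a=f_a'$ for all $a$. We
apply \eqref{eq:mean2} to
\[
v_a(x)=w_a(x)\,e^{-sf_a(x)+i\omega S_ax}\,u(a(x)).
\]
On $J$, the exponent has derivative
$-\sigma f_a'-i\omega(f_a'-S_a)=O(1+\lambda|\omega|)$. We have $\lambda\le1$,
$\lambda^2|\omega|\le4$ and $\lambda\ell^{-n}\le2/|\omega|$. Hence
\[
|v_a|+\lambda|v_a'|\le Ce^{-\sigma F_a}\bigl(|u|+|\omega|^{-1}|u'|\bigr)\circ a
\qquad\text{on }J.
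\]
Summing \eqref{eq:mean2} over all $J$ and using \eqref{eq:cov}, we obtain
\[
\Bigl\|\sum_aw_a\,e_a\cdot(u\circ a)\Bigr\|_{L^q}
\le C\Delta^{1/q}e^{-(\sigma-\rho)n\fm}\|u\|_\omega .
\]
The choice $w_a=1$ bounds $\|L_s^nu\|_{L^q}$. Since $|s|\le C|\omega|$, the
choice $w_a=f_a'$ bounds the contribution of the first term of \eqref{eq:der} to
$\|L_s^nu\|_\omega$. By \eqref{eq:crude}, the second term contributes at most
$e^{-\sigma n\fm}\|u\|_\omega$.
\end{proof}

\section{Proof of Theorem \ref{th:spec}}\label{sec:spec}

In this section and the next we fix $f\in\cU_p(\eps)$, and constants may depend
on $f$ and $\eps$. Take $n$ from Definition~\ref{df:U} and put
$\omega_0=\ell^{2n}$. From $G(s)=(1+L_s+\dots+L_s^{n-1})(1-L_s^n)^{-1}$ and
\eqref{eq:apriori} we get
\begin{equation}\label{eq:G}
\|G(s)\|_\omega\le C\qquad(\rho+\eps/2\le\sigma\le\Lambda,\ |\omega|\ge\omega_0).
\end{equation}
So $G$ has finitely many poles with $\sigma\ge\rho+\eps/2$. Fix
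$\sigma_0\in(\rho+\eps/2,\rho+\eps)$ such that none has real part $\sigma_0$.

\subsection{The resolvent of the generator}

The operators $\cL^t$ form a strongly continuous semigroup on $L^2(X_f)$. Their
norms are at most the maximal Jacobian, hence at most $\ell e^{\bar\chi t}$. Let
$Z$ be the generator. By \eqref{eq:match}, it acts on $C^\infty(X_f)$ as
$-\partial_y$ and preserves this space.

Let $\cW\subset L^2(X_f)$ be the Sobolev space $W^{1,q}$ of the domain
$\{0<x<1,\ 0<y<f(x)\}$. Define $P_s:W\to\cW$, $Q_s:\cW\to W$ and
$D_s:\cW\to\cW$ by
\begin{gather*}
P_su(x,y)=e^{-sy}u(x),\qquad
Q_s\varphi(x)=\int_0^{f(x)}e^{sy}\varphi(x,y)\,dy,\\
D_s\varphi(x,y)=\int_0^ye^{-s(y-y')}\varphi(x,y')\,dy'.
\end{gather*}
These families are entire. With the norm $\|\cdot\|_0$ on $W$, their norms are
$O(\om)$ for $0\le\sigma\le\Lambda$. (For $Q_s$, substitute $y=f(x)y'$ before
differentiating.) The product $Q_sP_s$ is the operator $M_f$ of multiplication
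by $f$.

For a branch $a$ of positive length, the point $(a(x),y')$ reaches $(x,y)$ at
time $y+f_a(x)-y'$. Thus, on $\cW$ and for $\sigma>\bar\chi$,
\[
R(s):=\int_0^\infty e^{-st}\cL^t\,dt=D_s+\sum_{n\ge1}P_sL_s^nQ_s
=D_s+P_s\bigl(G(s)-1\bigr)Q_s .
\]
The right side is meromorphic on $\sigma>0$, with principal parts of finite
rank. By \eqref{eq:G}, its norm on $\cW$ is $O(|\omega|^3)$ for
$\sigma_0\le\sigma\le\Lambda$ and $|\omega|\ge\omega_0$. The resolvent identity
continues analytically. So $R(s)$ is the resolvent of the part of $Z$ in $\cW$,
that is, of $Z$ restricted to those $\varphi\in\cW$ with $Z\varphi\in\cW$.

Write $\pp_\mu$ for the principal part at $\mu$. By the Laurent expansion of a
resolvent \cite[III.6.5]{Ka},
\[
\pp_\mu R(s)=\sum_{j\ge0}\frac{(Z-\mu)^j\Pi_\mu}{(s-\mu)^{j+1}},
\]
where $\Pi_\mu$ is the spectral projection and $(Z-\mu)\Pi_\mu$ is nilpotent. At
a regular point we set $\Pi_\mu=0$. The trace of operators of finite rank is
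cyclic and vanishes on nilpotent ones. Since $Q_sP_s=M_f$, it follows that
\begin{equation}\label{eq:rank}
\Tr\bigl(\pp_\mu G(s)\cdot M_f\bigr)=\Tr\pp_\mu R(s)=\frac{\rank\Pi_\mu}{s-\mu}.
\end{equation}
Let $\cR$ be the finite list of poles $\mu$ of $R$ with $\Re\mu>\sigma_0$, each
repeated $\rank\Pi_\mu$ times.

\subsection{The space $\cB$}

Let $\Pi$ be the sum of the projections $\Pi_\mu$ over the distinct members of
$\cR$. Its range $V$ is finite-dimensional, and $\cL^t=e^{tZ}$ on $V$ has the
eigenvalues $e^{\mu t}$, $\mu\in\cR$. For $\varphi\in C^\infty(X_f)$, put
$\varphi_1=(1-\Pi)(\Lambda+1-Z)^5\varphi\in\cW$. Laplace inversion gives, in
$L^2(X_f)$,
\[
\cL^t(1-\Pi)\varphi=\cL^tR(\Lambda+1)^5\varphi_1
=\frac1{2\pi i}\int_{\Re s=\Lambda}\frac{e^{st}R(s)\varphi_1}{(\Lambda+1-s)^5}\,ds .
\]
As $\Pi\varphi_1=0$, the integrand is holomorphic for
$\sigma_0\le\sigma\le\Lambda$, and it is $O(e^{\sigma t}\om^{-2})$ there. Moving
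the line to $\Re s=\sigma_0$, we find that $(1-\Pi)\varphi$ lies in the Banach
space
\[
\cB_0=\Bigl\{\varphi\in L^2(X_f)\Bigm|
\|\varphi\|_{\cB_0}:=\sup_{t\ge0}e^{-\sigma_0t}\|\cL^t\varphi\|_{L^2}<\infty\Bigr\}.
\]
The norm of $\cL^t$ on $\cB_0$ is at most $e^{\sigma_0t}$. Also
$V\cap\cB_0=\{0\}$, because $\Re\mu>\sigma_0$ for $\mu\in\cR$. Thus
$\cB=V\oplus\cB_0$ has the properties stated in Theorem~\ref{th:spec}, and the
$\mu_i$ are the members of $\cR$ with real part at least $\rho+\eps$. \qed

\section{Proof of Theorem \ref{th:count}}\label{sec:count}

The points $x_a$, $a\in\cA_n$, are the fixed points of $\tau^n$, with the point
$0=1$ occurring twice. Accordingly we count the orbit of $(0,0)$ twice among the
prime periodic orbits $\gamma$. This changes $\pi(T)$ by at most one. Writing
$|\gamma|$ for the period, define
\[
\eta(s)=\sum_\gamma\sum_{j\ge1}|\gamma|e^{-sj|\gamma|}
=\sum_{n\ge1}\sum_{a\in\cA_n}(fe_a)(x_a).
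\]
This is $-\zeta'/\zeta$ for $\zeta(s)=\prod_\gamma(1-e^{-s|\gamma|})^{-1}$. By
Lemma~\ref{lm:weights}, the series converges absolutely for $\sigma>h$.

The same lemma shows that at most $Ce^{hT}$ branches of each length satisfy
$f_a(x_a)\le T$. Hence $\pi(T)=O(Te^{hT})$. If $\rho+\eps>h$, then
$\theta+\eps>h$, and this bound already gives \eqref{eq:count}. We therefore
assume $\rho+\eps\le h$, so that $\sigma_0<h$, and set
\[
r=1-\rho/h\in(0,1/2],\qquad \kappa=r+1/q\in(0,1].
\]

\subsection{A telescoping series}

\begin{prop}\label{pr:eta}
The function $\eta$ extends meromorphically to $\sigma>\rho$, with
$\pp_\mu\eta(s)=\rank\Pi_\mu/(s-\mu)$ at every point $\mu$. Moreover
$|\eta(s)|\le C|\omega|^\kappa$ for $\sigma_0\le\sigma\le\Lambda$ and
$|\omega|\ge\omega_0$.
\end{prop}

\begin{proof}
Let $\rho<\sigma\le\Lambda$ and write $G=G(s)$. For $n\ge1$, put
\begin{equation}\label{eq:etan}
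\eta_n(s)=\sum_{a\in\cA_n}(f\,Ge_a)(x_a)
+\sum_{j=1}^{n-1}\sum_{a\in\cA_j}(fe_a)(x_a).
\end{equation}
By \eqref{eq:slope}, $L_se_a=\sum_{b\in\cA_1}e_{a\circ b}$, and so
$Ge_a=e_a+\sum_{b\in\cA_1}Ge_{a\circ b}$. Therefore
\[
\eta_{n+1}(s)-\eta_n(s)=\sum_{a\in\cA_n}\sum_{b\in\cA_1}
\Bigl((f\,Ge_{a\circ b})(x_{a\circ b})-(f\,Ge_{a\circ b})(x_a)\Bigr).
\]
Both $x_{a\circ b}$ and $x_a$ lie in $a([0,1])$, which has length $\ell^{-n}$.
We have $\|e_a\|_\omega\le Ce^{-\sigma F_a}$ for every branch. Also
$\sum_{a\in\cA_n}e^{-\rho F_a}\le\ell^{rn}$, by Lemma~\ref{lm:weights} and
H\"older's inequality. Hence \eqref{eq:holder} yields
\[
|\eta_{n+1}(s)-\eta_n(s)|
\le C\om^\kappa\|G\|_\omega\,\ell^{-rn}\sum_{a\in\cA_{n+1}}e^{-\sigma F_a}
\le C\om^\kappa\|G\|_\omega\,e^{-(\sigma-\rho)n\fm}.
\]
Likewise $|\eta_1(s)|\le C\om^{1/q}\|G\|_\omega$. So $\eta_n$ converges locally
uniformly away from the poles of $G$. For $\sigma>\bar\chi$ the first sum in
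\eqref{eq:etan} tends to zero, and the limit is $\eta$. This gives the
continuation away from the poles of $G$ and, by \eqref{eq:G}, the stated bound.

Let $\mu$ be a pole of $G$ with $\Re\mu>\rho$, and put $H(s)=\pp_\mu G(s)$. The
ranges of the operators $H(s)$ lie in one finite-dimensional space. Take a small
closed disc about $\mu$ containing no other pole. On it $G-H$ and $G(1-L_s^n)$
are holomorphic, and hence so is $H(1-L_s^n)$. The first sum in \eqref{eq:etan}
equals $\Tr(GK_{n,s}M_f)$, and the second is entire. It follows that
\[
\eta_n-\Tr(HM_f)+\Tr\bigl(H(L_s^n-K_{n,s})M_f\bigr)
\]
is holomorphic on the disc. By Lemma~\ref{lm:fred}, it converges to
$\eta-\Tr(HM_f)$ uniformly on circles about $\mu$. By the maximum principle, this
limit is holomorphic at $\mu$. Now apply \eqref{eq:rank}.
\end{proof}

The next lemma is classical (see \cite[Chapter 6]{PP90}); we recall the argument.

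\begin{lem}\label{lm:top}
The number $h$ occurs once in $\cR$, and all other members have real part less
than $h$.
\end{lem}

\begin{proof}
Let $s$ be a pole of $G$ with $\sigma\ge h$. Then $L_su=u$ for some $u\ne0$, and
$|u|\le L_\sigma|u|\le L_h|u|$. Integration against $\nu$ shows that equality
holds throughout. Hence $|u|$ is a multiple of $u_0$, we have $\sigma=h$, and
$v=u/|u|$ satisfies $e^{-i\omega f_a}\,v\circ a=v$ for $a\in\cA_1$. Then
$L_{h+ij\omega}$ fixes $u_0v^j$ for every $j\ge1$. By \eqref{eq:G}, this forces
$\omega=0$.

By \eqref{eq:RPF}, $h$ is a pole of $G$. Write
$G(s)=H_0(s-h)^{-j}+H_1(s-h)^{1-j}+\cdots$ with $H_0\ne0$. Expanding
$(1-L_s)G(s)=1$ gives
\[
(1-L_h)H_0=0,\qquad (1-L_h)H_1+L_hM_fH_0=\delta_{j1}.
\]
The first relation shows that $H_0u=\nu_0(u)u_0$ for a functional $\nu_0$.
Applying $\nu$ to the second gives $\nu(fu_0)\nu_0=\delta_{j1}\nu$. Thus $j=1$
and $\Tr(H_0M_f)=\nu_0(fu_0)=1$. By \eqref{eq:rank}, $\rank\Pi_h=1$.
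\end{proof}

\subsection{The end of the proof}

Let $\psi(T)=\sum_{j|\gamma|\le T}|\gamma|$, where the sum runs over pairs
$(\gamma,j)$ with $j\ge1$. For $0<\delta\le1$, Perron's formula gives
\[
\psi_\delta(T):=\frac1{\delta^2}\int_0^\delta\!\!\int_0^\delta\psi(T+t+t')\,dt\,dt'
=\frac1{2\pi i}\int_{\Re s=\Lambda}\eta(s)\frac{e^{sT}}s
\Bigl(\frac{e^{\delta s}-1}{\delta s}\Bigr)^2ds .
\]
By Proposition~\ref{pr:eta} we may move the line to $\Re s=\sigma_0$. The new
integral is at most
\[
Ce^{\sigma_0T}\int_\R\om^{\kappa-1}\min\{1,(\delta\omega)^{-2}\}\,d\omega
\le C\delta^{-\kappa}e^{\sigma_0T},
\]
and the residues add up to $\sum_{\mu\in\cR}(1+O(\delta))e^{\mu T}/\mu$. We have
$\psi_\delta(T-2\delta)\le\psi(T)\le\psi_\delta(T)$, and $\Re\mu\le h$ for
$\mu\in\cR$. Therefore
\[
\psi(T)=\sum_{\mu\in\cR}\frac{e^{\mu T}}\mu
+O\bigl(\delta e^{hT}+\delta^{-\kappa}e^{\sigma_0T}\bigr).
\]
Choose $\delta=e^{-(h-\sigma_0)T/(1+\kappa)}$. The error becomes
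$O(e^{\theta_0T})$, where
\[
\frac h2<\theta_0:=h-\frac{h-\sigma_0}{1+\kappa}
<h-\frac{h-\rho}{1+\kappa}+\eps=\rho_p^*+\eps\le\bar\rho_p+\eps .
\]
Here the equality follows from \eqref{eq:rho}, and the last inequality from
$\kappa\le1$. Integration by parts now gives
\[
\sum_{j|\gamma|\le T}\frac1j=\int_0^T\frac{d\psi(t)}t
=\sum_{\mu\in\cR}\int_1^T\frac{e^{\mu t}}t\,dt+O(e^{\theta_0T}).
\]
On the left, the terms with $j\ge2$ contribute $O(T\pi(T/2))=O(T^2e^{hT/2})$. On
the right, the terms with $\Re\mu\le\theta+\eps$ are $O(e^{(\theta+\eps)T})$.
With Lemma~\ref{lm:top}, this proves \eqref{eq:count} for both values of
$\theta$. \qed

\section{Proof of Theorem \ref{th:mult}}\label{sec:mult}

Fix $f\in C^\infty_+(S^1)$ and let $n$ be large. The weights $m_a$ are always
those of $f$. All bounds written $e^{o(n)}$ depend only on $n$, $f$, $\ell$, $p$
and the function $\phi$ below.

\subsection{A family of roof functions}

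Put $k=\lceil\sqrt n\,\rceil$ and $\delta=\exp(-n^{2/3})$. The arcs
$I_c=c([0,1))$, $c\in\cA_k$, form a partition of $S^1$. Fix a smooth function
$\phi\ge0$ supported in $(-1,2)$ and equal to $1$ on $[0,1]$. Extend each $c$
affinely to $\R$, and let $\phi_c$ be the $1$-periodization of
$\phi\circ c^{-1}$. Then $\phi_c\ge1$ on $I_c$, and at most three of the
$\phi_c$ are non-zero at any point.

Let $z=(z_c)_{c\in\cA_k}$ be independent random variables, uniformly distributed
on $[0,\delta]$. Define
\[
\Phi_z=\sum_cz_c\phi_c,\qquad
g_z(x)=f(x)+\int_0^x\Phi_z-x\int_0^1\Phi_z .
\]
The function $g_z$ is $1$-periodic. For every $j$ we have
$\|g_z-f\|_{C^j}\le C_j\delta\ell^{jk}$, so $g_z\to f$ in $C^\infty_+(S^1)$ as
$n\to\infty$, uniformly in $z$. By the continuity of $\beta$, the weights of
$g_z$ on $\cA_n$ are at most $e^{o(n)}m_a$. By \eqref{eq:slope}, the sums of
slopes of $g_z$ are
\begin{equation}\label{eq:St}
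\tilde S_\ba(x)=\sum_{j=1}^p\sum_{i=1}^n\ell^{-i}(f'+\Phi_z)\bigl([a_j]_i(x)\bigr),
\end{equation}
up to an additive constant independent of $\ba$ and $x$. Such a constant has no
effect on \eqref{eq:Delta}.

Let $M$ bound $|\tilde S_\ba|$ and $|\tilde S'_\ba|$ for all $n$, $\ba$ and $z$,
and set
\[
X(x,\xi)=\sum_{\ba\in\cA_n^p}m_\ba\mathbf 1_{E_\ba},\qquad
E_\ba=\bigl\{z\bigm||\tilde S_\ba(x)-\xi|\le(M+2)\ell^{-n}\bigr\}.
\]
Moving $(x,\xi)$ in \eqref{eq:Delta} by at most $\ell^{-n}$ in each coordinate,
we see that
\begin{equation}\label{eq:grid}
\Delta_n(g_z)\le e^{o(n)}\ell^n\max_{(x,\xi)\in\mathcal G}X(x,\xi),
\end{equation}
where $\mathcal G=\ell^{-n}\Z^2\cap\bigl([0,1)\times[-M-2,M+2]\bigr)$. This grid
has $O(\ell^{2n})$ points.

\subsection{A conditional expectation}

Fix $(x,\xi)\in\mathcal G$ and write $X=X(x,\xi)$. The next lemma says that
knowing a few of the variables cannot make $X$ large on average.

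\begin{lem}\label{lm:cond}
There is a number $\Theta=e^{o(n)}\ell^{-n}$, independent of $(x,\xi)$, such
that
\[
\E\bigl[X\bigm|(z_c)_{c\in B}\bigr]\le\Theta
\]
for every $B\subset\cA_k$ with $\#B\le3pn^2$.
\end{lem}

\begin{proof}
Call a branch $b$ of length $d\le n$ \emph{confined} if
$[b]_i(x)\in\bigcup_{c\in B}I_c$ for all $1\le i\le d$. To count such branches,
write $b=b'\circ c_N\circ\dots\circ c_1$, where $c_j\in\cA_k$ and $b'$ has
length less than $k$. The point $[b]_{jk}(x)$ lies in $I_{c_j}$. So all the
$c_j$ belong to $B$ if $b$ is confined. The number of confined branches of
length $d$ is therefore at most
\[
\ell^k(3pn^2)^{n/k}=e^{o(n)}.
\]

For $\ba\in\cA_n^p$, let $d(\ba)$ be the largest $d\in\{0,\dots,n\}$ such that
$[a_1]_d,\dots,[a_p]_d$ are all confined. By the count above and
Lemma~\ref{lm:weights},
\begin{equation}\label{eq:mass}
\sum_{\ba:\ d(\ba)=d}m_\ba\le\bigl(e^{o(n)}\,C\ell^{-d/p}\bigr)^p=e^{o(n)}\ell^{-d}.
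\end{equation}

Suppose that $d(\ba)=d<n$. Then some point $[a_j]_{d+1}(x)$ lies in an arc $I_c$
with $c\notin B$. By \eqref{eq:St}, $\tilde S_\ba(x)$ is an affine function of
$z_c$. The coefficient of $z_c$ is a sum of non-negative terms, one of which is
at least $\ell^{-d-1}$. Integrating first in $z_c$, we obtain
\begin{equation}\label{eq:prob}
\mathbb P\bigl(E_\ba\bigm|(z_{c'})_{c'\in B}\bigr)
\le2(M+2)\delta^{-1}\ell^{d+1-n}=e^{o(n)}\ell^{d-n}.
\end{equation}
For $d(\ba)=n$ this bound exceeds $1$, so it holds as well. Multiply
\eqref{eq:mass} by \eqref{eq:prob} and sum over $0\le d\le n$.
\end{proof}

\subsection{The end of the proof}

The sum \eqref{eq:St} involves $pn$ points, so each event $E_\ba$ depends on at
most $3pn$ of the variables $z_c$. For $0\le j<n$, expanding $X^j$ thus writes
it as a sum of non-negative random variables $Y$, each depending on at most
$3pn^2$ of the $z_c$. Lemma~\ref{lm:cond} gives $\E[YX]\le\Theta\,\E[Y]$ for
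each of them. Hence $\E[X^{j+1}]\le\Theta\,\E[X^j]$. By induction and Markov's
inequality,
\[
\E[X^n]\le\Theta^n\qquad\text{and}\qquad
\mathbb P(X>\ell^3\Theta)\le\ell^{-3n}.
\]
Since $\#\mathcal G=O(\ell^{2n})$, for large $n$ there is a value of $z$ such
that $X(x,\xi)\le\ell^3\Theta$ at every point of $\mathcal G$. By
\eqref{eq:grid}, the function $g_n=g_z$ satisfies $\Delta_n(g_n)\le e^{o(n)}$.
\qed

\end{document}
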